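\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}

\begin{document}
\title[Exit times for integrated random walks: a short proof]
{Exit times for integrated random walks:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a centered random walk with a finite moment of order $2+\delta$, the
probability that the integrated walk stays positive for $n$ steps is
asymptotic to a multiple of $n^{-1/4}$. We give a short proof of this theorem
of Denisov and Wachtel and of the accompanying conditional limit theorem.
The harmonic function is obtained from Harris' inequality, and both limit
theorems from one compactness argument. No strong approximation is used.
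Time inversion gives the limiting density in closed form.
\end{abstract}

\keywords{Integrated random walk, exit time, harmonic function,
Harris' inequality, Kolmogorov diffusion}
\subjclass{Primary 60G50; Secondary 60G40, 60F17}
\maketitle

\section{Introduction, main results and discussion}

\subsection{Background and motivation}
Take independent copies $X_1,X_2,\ldots$ of a centered random variable $X$.
Under $\PP_z$, where $z=(x,y)\in\R^2$, put
$$
S_n=y+X_1+\dots+X_n,\qquad S_n^{(2)}=x+S_1+\dots+S_n,\qquad
Z_n=(S_n^{(2)},S_n).
$$
Write $\R_+=(0,\infty)$ and $D=\R_+\times\R$. Our object is the exit time of
the Markov chain $Z_n$ from $D$,
$$
\tau=\min\{k\ge1:\ S_k^{(2)}\le0\}.
$$

Sinai \cite{Sin92} found that $\PP_0(\tau>n)$ has order $n^{-1/4}$ for the
simple walk. Dembo, Ding and Gao \cite{DDG13} extended this to all walks with
finite variance, and Vysotsky \cite{Vys14} obtained exact asymptotics for
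special classes of increments. Exact asymptotics under a moment condition
alone are due to Denisov and Wachtel \cite{DW15}. They build a harmonic
function by iterating over a sequence of time scales, and then couple the walk
with a Brownian motion once it is far from the boundary. B\"ar, Duraj and
Wachtel \cite{BDW23} follow the same route to functional limit theorems. The
purpose of this note is to prove the main theorem of \cite{DW15} without the
iteration and without the coupling.

\subsection{Main result}
The scaling limit of $Z_n$ is the Kolmogorov diffusion $W_t=(I_t,B_t)$. Under
$\PP_{(x,y)}$, the process $B$ is a Brownian motion started at $y$ and
$I_t=x+\int_0^tB_s\,ds$. Let $\tau^{bm}$ be the exit time of $W$ from $D$.
Under $\PP_0$ the density of $W_1$ is
$$
g(x,y)=\frac{\sqrt3}{\pi}\exp\{-6x^2+6xy-2y^2\}.
$$
Let $U$ be the confluent hypergeometric function. For $x>0$ put
$s=2|y|^3/(9x)$ and
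\begin{equation}\label{h-def}
h(x,y)=|y|^{1/2}s^{1/6}\times
\begin{cases}
U(\frac16,\frac43,s), & y>0,\\[1mm]
\frac16e^{-s}U(\frac76,\frac43,s), & y<0.
\end{cases}
\end{equation}
Define $h(x,0)$ by continuity, and set $h=0$ outside $D$. As in \cite{DW15},
we take the following facts about the diffusion from Groeneboom, Jongbloed and
Wellner \cite{GJW99}. The function $h$ is smooth in $D$, and
\begin{equation}\label{pde}
yh_x+\tfrac12h_{yy}=0\quad\text{in }D.
\end{equation}
Moreover, for every fixed $w\in D$,
\begin{equation}\label{bm}
\lim_{t\to\infty}t^{1/4}\PP_w(\tau^{bm}>t)=\varkappa h(w),\qquad
\varkappa=\frac{3\Gamma(1/4)}{2^{3/4}\pi^{3/2}}.
\end{equation}
Following \cite{DW15}, define
\begin{equation}\label{V-def}
f(z)=\E_zh(Z_1)-h(z),\qquad V(z)=h(z)+\E_z\sum_{k=0}^{\tau-1}f(Z_k),
\end{equation}
and
$$
K_+=\{z:\ \PP_z(Z_n\in\R_+^2,\ \tau>n)>0\text{ for some }n\ge0\}.
$$

\begin{theorem}\label{main}
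Let $\E X=0$, $\E X^2=1$ and $\E|X|^{2+\delta}<\infty$ for some $\delta>0$.
Then $\E_z\sum_{k<\tau}|f(Z_k)|<\infty$ for all $z$. The function $V$
satisfies $V(z)=\E_z[V(Z_1);\tau>1]$ and is strictly positive on $K_+$.
For every $z\in K_+$, as $n\to\infty$,
\begin{equation}\label{tail}
\PP_z(\tau>n)\sim\varkappa\frac{V(z)}{n^{1/4}}
\end{equation}
and
\begin{equation}\label{limit}
\PP_z\bigg(\Big(\frac{S_n^{(2)}}{n^{3/2}},\frac{S_n}{n^{1/2}}\Big)\in\cdot
\ \bigg|\ \tau>n\bigg)\to\mu\quad\text{weakly},
\end{equation}
where $\mu$ is the probability measure on $D$ with density proportional to
\begin{equation}\label{density}
h(x,3x-y)\,g(x,y).
\end{equation}
\end{theorem}

The origin belongs to $K_+$, so we have in particular the following.

\begin{corollary}
Under the same assumptions,
$n^{1/4}\PP_0(\tau>n)\to\varkappa\,\E[V(X,X);X>0]>0$.
\end{corollary}

\subsection{Remarks on the statement}
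Theorem~\ref{main} is Theorem 1 of the 2012 preprint version of \cite{DW15},
with two corrections. First, the sum defining $V$ has to start at $k=0$, as it
does in the last lemma of that preprint. Second, the density of $\mu$ is given
there, without proof, as a multiple of $h(x,y)g(x,y)$. This is not a multiple
of \eqref{density}, and so cannot be right: if $y>0$ and $x\downarrow0$, then
$h(x,y)\to\sqrt y$, whereas $h(x,3x-y)\to0$. A different description of $\mu$,
as the endpoint of the Kolmogorov meander, can be found in \cite{BDW23}.

Nothing is lost by taking $z\in K_+$. Fix $b>0$ with $\PP(X>b)>0$. If
$z\notin K_+$, then on $\{\tau>n\}$ we have almost surely $S_k<-b$ for
$1\le k\le n$, since otherwise one more step could lead into $\R_+^2$. Hence
$\PP_z(\tau>n)=0$ for large $n$, and $V(z)=0$ by harmonicity.

\subsection{Method and organisation of the paper}
Section~\ref{sec:V} deals with $V$. The corrector $f$, the bound on it in
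Lemma~\ref{lem:f}, and the idea of estimating $\E_z[|f(Z_n)|;\tau>n]$ by a
concentration inequality after time $n/2$ come from \cite{DW15}. There the
last estimate is used only at the very end, because it requires the tail of
$\tau$. We observe that Harris' inequality bounds this tail by
$\E_z[h(Z_n);\tau>n]$, which is in turn bounded by the series we want to
control. The resulting inequality gives finiteness and positivity of $V$
together. The use of positive correlation for this purpose is borrowed from
the work of Denisov, Sakhanenko and Wachtel \cite{DSW18} on one-dimensional
walks; see also \cite{DW26}.

In Section~\ref{sec:tau} we show that all limit points of the rescaled law of
the killed chain coincide. Donsker's theorem has replaced coupling before,
in \cite{DSW18} and, for cones, in \cite{DW24}. Here it is applied only on the
time interval $[n/2,n]$, so no uniform estimates for the diffusion near the
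origin are needed. The limit is identified by applying an ergodic theorem to
an $h$-transform, a standard device for quasi-stationary distributions. The
time inversion of integrated Brownian motion that yields \eqref{density} is
classical; see, for example, \cite{Lac97}.

Besides \eqref{pde}, \eqref{bm} and the theorems of Donsker and
Cameron--Martin, we use three general results, stated where they are needed:
the inequalities of Esseen and Harris, and Doob's ergodic theorem. No result
of \cite{DW15} is assumed.

\section{Construction of the harmonic function}\label{sec:V}

We may assume that $\delta<1/2$. In this section the positive constants $c,C$
depend only on the law of $X$. Put
$$
\alpha(x,y)=\max(|x|^{1/3},|y|),\qquad
\theta_t(x,y)=(t^{-3/2}x,\ t^{-1/2}y).
$$

\begin{lemma}\label{lem:h}
The function $h$ is positive on $D$ and nondecreasing in each coordinate on
$\R^2$. It satisfies
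$$
h(\theta_tz)=t^{-1/4}h(z),\qquad h(z)\le C\alpha(z)^{1/2},\qquad
h(x,y)\ge\sqrt y\ \text{ on }\R_+^2.
$$
On each of the convex sets $\{x\ge\frac12\}$, $\{x>0,\,y\ge\frac12\}$ and
$\{y\le-\frac12\}$ it is smooth, and each of its partial derivatives is
bounded on bounded subsets.
\end{lemma}

\begin{proof}
Insert $\Gamma(a)U(a,b,s)=\int_0^\infty e^{-sv}v^{a-1}(1+v)^{b-a-1}dv$, see
\cite[(13.2.5)]{AS64}, into \eqref{h-def}, and shift $v$ by one if $y<0$.
For $x>0$ and $y\neq0$ this gives
\begin{equation}\label{h-int1}
h(x,y)=\frac{|y|^{1/2}s^{1/6}}{\Gamma(1/6)}
\int_0^\infty e^{-sv}v^{-5/6}(v+\operatorname{sgn}y)_+^{1/6}\,dv.
\end{equation}
Substituting $r=sv$, we obtain one formula for all of $D$:
\begin{equation}\label{h-int2}
h(x,y)=\frac1{\Gamma(1/6)}\int_0^\infty e^{-r}r^{-5/6}
\big(y^3+\tfrac92xr\big)_+^{1/6}\,dr.
\end{equation}
Positivity, monotonicity, scaling and the two bounds can be read off from
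\eqref{h-int2}.

On the first set, smoothness is inherited from $D$. On the second, we may
differentiate \eqref{h-int2} under the integral, since
$y^3+\frac92xr\ge\frac18$. On the third, \eqref{h-int1} says that
$h=|y|^{1/2}\psi\big(9x/(2|y|^3)\big)$, where $\psi(u)=0$ for $u\le0$ and
$$
\psi(u)=\frac{u^{-1/6}}{\Gamma(1/6)}\int_1^\infty
e^{-v/u}v^{-5/6}(v-1)^{1/6}dv,\qquad u>0.
$$
Every derivative of $\psi$ is $O(e^{-1/(2u)})$ as $u\downarrow0$, so
$\psi\in C^\infty(\R)$.
\end{proof}

\begin{lemma}\label{lem:f}
For all $z\in D$ we have $|f(z)|\le C(1+\alpha(z))^{-3/2-\delta}$.
\end{lemma}

\begin{proof}
Since $h\le C\alpha^{1/2}$, the function $f$ is finite everywhere and bounded
on $\{\alpha\le2\}$. Suppose that $\varepsilon=1/\alpha(z)\le1/2$, and put
$$
w=(\xi,\eta)=(\varepsilon^3x,\varepsilon y),\qquad
w_u=\big(\xi+\varepsilon^2(\eta+u),\ \eta+u\big).
$$
Then $\xi>0$, $\alpha(w)=1$ and, by scaling,
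$f(z)=\varepsilon^{-1/2}\E[h(w_{\varepsilon X})-h(w)]$. Define $R(u)$ by
$$
h(w_u)-h(w)=\varepsilon^2\eta h_x(w)+uh_y(w)+\tfrac12u^2h_{yy}(w)+R(u).
$$
If $|u|\le1/2$, the segment from $w$ to $w_u$ lies in a fixed bounded part of
one of the three sets in Lemma~\ref{lem:h}, according as $\xi=1$, $\eta=1$ or
$\eta=-1$. Taylor's formula then gives
$$
|R(u)|\le C(\varepsilon^4+\varepsilon^2|u|+|u|^3)\le C(\varepsilon^3+|u|^3).
$$
If $|u|>1/2$, every other term in the definition of $R(u)$ is at most $Cu^2$
in absolute value. In both cases
$|R(u)|\le C(\varepsilon^3+|u|^{2+\delta})$. Now take $u=\varepsilon X$ and
average. The three explicit terms contribute
$\varepsilon^2(\eta h_x+\frac12h_{yy})(w)$, which is zero by \eqref{pde}.
Hence $|f(z)|\le C\varepsilon^{-1/2}\varepsilon^{2+\delta}$.
\end{proof}

\begin{lemma}\label{lem:conc}
For all $z\in\R^2$ and $n\ge1$ we have
$\E_z[|f(Z_n)|;\tau>n]\le Cn^{-3/4-\delta/2}$.
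\end{lemma}

\begin{proof}
Esseen's inequality \cite{Ess66} states that, for $a>0$, every random vector
$Y$ in $\R^2$ and every unit square $\Delta$,
$$
\PP(Y\in\Delta)\le C_a\int_{[-a,a]^2}|\E e^{i\langle t,Y\rangle}|\,dt.
$$
Choose $a$ so that $|\E e^{iuX}|\le e^{-u^2/4}$ for $|u|\le2a$, and take
$Y=(S_n^{(2)}/n,S_n)$ with $n\ge2$. The integrand is at most
$$
\exp\Big\{-\frac14\sum_{k=1}^n\Big(\frac kn\,t_1+t_2\Big)^2\Big\}
=\exp\Big\{-\frac n4\Big[\Big(t_2+\frac{n+1}{2n}\,t_1\Big)^2
+\frac{n^2-1}{12n^2}\,t_1^2\Big]\Big\},
$$
so $\PP_z(Y\in\Delta)\le C/n$. If $1\le r<\sqrt n$, then $\alpha(Z_n)\le r$
implies $Y\in[-r,r]^2$. Therefore
$$
\PP_z(1+\alpha(Z_n)\le r)\le Cr^2/n.
$$
For all other $r>0$ this bound is trivial. Thus $\sqrt n/(1+\alpha(Z_n))$
exceeds $u$ with probability at most $Cu^{-2}$, and its moment of order
$3/2+\delta<2$ is bounded uniformly in $n$ and $z$. Now apply
Lemma~\ref{lem:f}.
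\end{proof}

Put $H_n(z)=\E_z[h(Z_n);\tau>n]$. The Markov property and $h(Z_\tau)=0$ give
\begin{equation}\label{telescope}
H_n(z)=h(z)+\sum_{k=0}^{n-1}\E_z[f(Z_k);\tau>k].
\end{equation}

\begin{lemma}\label{lem:V}
For every $z$ we have $\E_z\sum_{k<\tau}|f(Z_k)|<\infty$, $H_n(z)\to V(z)$ and
\begin{equation}\label{apriori}
\PP_z(\tau>n)\le C(1+\alpha(z))^{1/2}n^{-1/4},\qquad n\ge1.
\end{equation}
Moreover, $V(z)=\E_z[V(Z_1);\tau>1]$, and $V>0$ on $K_+$.
\end{lemma}

\begin{proof}
By Harris' inequality \cite{Har60,EPW67}, two nonnegative nondecreasing
functions $F,G$ of finitely many independent real random variables satisfy
$\E[FG]\ge\E F\,\E G$. Both $h(Z_n)$ and $\mathbf 1\{\tau>n\}$ are
nondecreasing in $x,y,X_1,\ldots,X_n$. Hence, for $z\in\R_+^2$ and $n\ge1$,
\begin{equation}\label{harris}
H_n(z)\ge\PP_z(\tau>n)\,\E_0h(Z_n)\ge cn^{1/4}\,\PP_z(\tau>n).
\end{equation}
The last step holds because $n^{-1/4}\E_0h(Z_n)=\E_0h(\theta_nZ_n)$ is
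positive for each $n\ge1$ and, by the central limit theorem, has lower limit
at least $h(1,1)\PP_0(I_1>1,B_1>1)>0$.

Put $F_k(z)=\E_z[|f(Z_k)|;\tau>k]$ and $\Sigma_n(z)=\sum_{k<n}F_k(z)$. The
Markov property at time $[k/2]$ and Lemma~\ref{lem:conc} give, for every $z$,
\begin{equation}\label{split}
F_k(z)\le Ck^{-3/4-\delta/2}\,\PP_z(\tau>[k/2]),\qquad k\ge2.
\end{equation}
Let $z\in\R_+^2$. Combining \eqref{split}, \eqref{harris} and
\eqref{telescope}, we get
$$
F_k(z)\le C_1k^{-1-\delta/2}\big(h(z)+\Sigma_n(z)\big),\qquad 2\le k\le n.
$$
Choose $N\ge2$ with $C_1\sum_{k\ge N}k^{-1-\delta/2}\le1/3$. Then
$$
\Sigma_n(z)\le N\sup_D|f|+\tfrac13\big(h(z)+\Sigma_n(z)\big).
$$
Since $\Sigma_n(z)$ is finite, $\Sigma_n(z)\le\frac12h(z)+C$ for all $n$.
By \eqref{telescope},
\begin{equation}\label{two-sided}
\tfrac12h(z)-C\le H_n(z)\le\tfrac32h(z)+C,\qquad z\in\R_+^2.
\end{equation}

An arbitrary $z=(x,y)$ lies below the point $(|x|+1,|y|+1)\in\R_+^2$. So
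monotonicity, \eqref{two-sided} and \eqref{harris} yield
$H_n(z)\le C(1+\alpha(z))^{1/2}$ and \eqref{apriori}. Now \eqref{split} shows
that $\sum_kF_k(z)<\infty$, and \eqref{telescope} shows that $H_n(z)\to V(z)$.
In particular, $V\ge0$. Harmonicity follows from
$H_{n+1}(z)=\E_z[H_n(Z_1);\tau>1]$ by dominated convergence.

Finally, let $z\in K_+$, and fix $b>0$ with $\PP(X>b)>0$. There is an $n$ such
that, for every $k$, the event
$$
\{Z_n\in\R_+^2,\ \tau>n,\ X_{n+1}>b,\ldots,X_{n+k}>b\}
$$
has positive probability. On this event $\tau>n+k$ and, by \eqref{two-sided},
$V(Z_{n+k})\ge\frac12\sqrt{kb}-C$. Taking $k$ large, we conclude that
$V(z)=\E_z[V(Z_{n+k});\tau>n+k]>0$.
\end{proof}

\section{Asymptotics for $\tau$}\label{sec:tau}

For a measure $\nu$ we write $\nu(\varphi)=\int\varphi\,d\nu$, and $h\nu$ is
the measure $h(w)\nu(dw)$.

\subsection{The killed diffusion}
The effect of doubling the time and rescaling is described by the following
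kernel on $D$:
$$
T(w,A)=2^{1/4}\,\PP_w(\theta_2W_1\in A,\ \tau^{bm}>1).
$$

\begin{lemma}\label{lem:T}
We have $Th=h$, $\mu T=\mu$ and $\varkappa\mu(h)=1$. Furthermore, for every
$w\in D$ the measure $T(w,\cdot)$ is equivalent to Lebesgue measure on $D$.
\end{lemma}

\begin{proof}
By monotonicity in the starting point, Brownian scaling and \eqref{bm},
\begin{equation}\label{dom}
t^{1/4}\PP_w(\tau^{bm}>t)\le t^{1/4}\PP_{(1,1)}\big(\tau^{bm}>t/\alpha(w)^2\big)
\le C\alpha(w)^{1/2}.
\end{equation}
Multiply the identity
$\PP_w(\tau^{bm}>t+1)=\E_w[\PP_{W_1}(\tau^{bm}>t);\tau^{bm}>1]$ by $t^{1/4}$
and let $t\to\infty$. By \eqref{bm} and \eqref{dom} we get
$h(w)=\E_w[h(W_1);\tau^{bm}>1]=Th(w)$.

Next we invert time. Under $\PP_0$, the process $I$ is centered Gaussian with
covariance $s^2(3t-s)/6$ for $s\le t$. The process
$\tilde I_t=2^{-3/2}t^3I_{2/t}$, $t>0$, has the same covariance, so
$\tilde W=(\tilde I,\tilde I')$ has the same law as $W$. In terms of the
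involution $J(x,y)=(x,3x-y)$, differentiation gives
$$
\tilde W_1=J\theta_2W_2,\qquad \theta_2\tilde W_2=JW_1.
$$
In particular, $JW_1$ has the same law as $W_1$. The event
$G=\{I_t>0\text{ for }1\le t\le2\}$ is the same for $I$ and for $\tilde I$.
By \eqref{density}, $\mu(\varphi)=c_0\E_0[h(JW_1)\varphi(W_1)]$, where $c_0$
is the normalising constant. Hence, for measurable $\varphi\ge0$,
\begin{align*}
\mu(T\varphi)&=2^{1/4}c_0\,\E_0[h(JW_1)\varphi(\theta_2W_2);G]
=2^{1/4}c_0\,\E_0[h(\theta_2W_2)\varphi(JW_1);G]\\
&=c_0\,\E_0[h(W_1)\varphi(JW_1)]=\mu(\varphi),
\end{align*}
where the third equality uses the Markov property and $Th=h$.

By scaling and the Markov property,
$T^k(w,D)=2^{k/4}\PP_w(\tau^{bm}>2^k-1)$. So \eqref{bm} and \eqref{dom} give
$1=\mu T^k(D)\to\varkappa\mu(h)$.

Finally, $W_1$ has a positive density, so $T(w,\cdot)$ is absolutely
continuous. Conversely, let $A\subset D$ have positive Lebesgue measure.
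Adding $Mt^2(1-t)^2$ to $I_t$, and its derivative to $B_t$, changes neither
$W_0$ nor $W_1$. On the event $\{\theta_2W_1\in A\}$, which has positive
probability, $I_0$ and $I_1$ are positive, so the shifted path stays in $D$ on
$[0,1]$ for all large $M$. Thus for some fixed $M$ the shifted path has
positive probability of staying in $D$ and ending in $\theta_2^{-1}A$. By the
Cameron--Martin theorem its law is equivalent to that of $W$, and
$T(w,A)>0$.
\end{proof}

\subsection{Asymptotic behaviour of $\tau$}
Fix $z\in K_+$; constants may now depend on $z$. Consider the finite measures
$$
\nu_n=n^{1/4}\,\PP_z(\theta_nZ_n\in\cdot\,,\ \tau>n)
$$
on $\R^2$, and let $\mathcal L$ be the set of their weak limit points.
Statements \eqref{tail} and \eqref{limit} together say that
$\nu_n\to\varkappa V(z)\mu$.

\begin{lemma}\label{lem:L}
The sequence $(\nu_n)$ is weakly relatively compact. Every $\nu\in\mathcal L$
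is concentrated on $D$, has a density bounded by $C$, and satisfies
$$
\int|w|^2\nu(dw)\le C,\qquad \nu(h)=V(z),\qquad
\nu=\nu'T\ \text{ for some }\nu'\in\mathcal L.
$$
\end{lemma}

\begin{proof}
Let $M_n=\max_{k\le n\wedge\tau}|S_k|$. By Doob's maximal inequality, Wald's
identity and \eqref{apriori},
$$
\E_zM_n^2\le4\big(y^2+\E_z[n\wedge\tau]\big)\le Cn^{3/4}.
$$
On $\{\tau>n\}$ we have $|\theta_nZ_n|\le(|x|+2M_n)/\sqrt n$. Together with
\eqref{apriori}, this gives
\begin{equation}\label{moment}
\sup_n\int(1+|w|^2)\,\nu_n(dw)<\infty.
\end{equation}
Relative compactness and the moment bound for $\nu$ follow.

Let $\nu_n\to\nu$ along a subsequence, and put $m=[n/2]$. Passing to a further
subsequence, we may assume that $\nu_m\to\nu'\in\mathcal L$. Consider the path
$$
Y_n(t)=\theta_mZ_{m+[(n-m)t]},\qquad 0\le t\le1.
$$
Under the finite measure $m^{1/4}\PP_z(\,\cdot\,;\tau>m)$, its starting point
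has law $\nu_m$ and is independent of $X_{m+1},X_{m+2},\ldots$. By Donsker's
theorem, $Y_n$ therefore converges weakly, in the uniform topology, to $W$
under $\PP_{\nu'}=\int\nu'(dw)\PP_w$. For bounded continuous $\varphi\ge0$ we
have
\begin{equation}\label{half}
\nu_n(\varphi)=\Big(\frac nm\Big)^{1/4}m^{1/4}\,
\E_z\big[\varphi(\theta_{n/m}Y_n(1));\ Y_n\text{ stays in }D,\ \tau>m\big].
\end{equation}
If we drop the condition that $Y_n$ stays in $D$ and pass to the limit, we get
$$
\nu(\varphi)\le2^{1/4}\,\E_{\nu'}\varphi(\theta_2W_1)\le C\int\varphi(w)\,dw,
$$
since the density of $W_1$ is bounded uniformly in the starting point. So
every element of $\mathcal L$ has a density bounded by $C$. Being supported by
the closure of $D$, it is concentrated on $D$.

This applies to $\nu'$ as well. The minimum of $I$ over $[0,1]$ is $I_0$ plus
a functional of $B$, so by Fubini's theorem it is nonzero
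$\PP_{\nu'}$-almost everywhere. We may thus pass to the limit in \eqref{half}
itself, which gives $\nu=\nu'T$.

Finally, $\nu_n(h)=H_n(z)\to V(z)$ by scaling and Lemma~\ref{lem:V}. The
function $h$ is continuous $\nu$-almost everywhere, and it is uniformly
integrable by \eqref{moment}. Hence $\nu(h)=V(z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The assertions about $V$ are contained in Lemma~\ref{lem:V}. It remains to
show that every $\nu\in\mathcal L$ equals $\varkappa V(z)\mu$.

Doob's theorem, see \cite[Theorem 1]{KS15}, states that if a Markov kernel $Q$
on a Polish space has an invariant probability measure $\pi$, and the measures
$Q(w,\cdot)$ are mutually equivalent, then for every $w$ the total variation
distance $d_k(w)=\|Q^k(w,\cdot)-\pi\|$ tends to zero. By Lemma~\ref{lem:T},
this applies on $D$ to
$$
Q(w,dw')=\frac{h(w')}{h(w)}\,T(w,dw'),\qquad \pi=\varkappa h\mu.
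$$
By Lemma~\ref{lem:L}, for each $k$ there is $\nu^{(k)}\in\mathcal L$ with
$\nu=\nu^{(k)}T^k$, that is, $h\nu=(h\nu^{(k)})Q^k$. The measure $h\nu^{(k)}$
has mass $V(z)$. We use the bound on the density of $\nu^{(k)}$ in the disc
$|w|\le R$, where $R\ge1$. Outside the disc we use the bound on its second
moment, together with $d_k\le2$ and $h(w)\le C|w|$. This gives
$$
\|h\nu-V(z)\pi\|\le\int d_k\,h\,d\nu^{(k)}
\le C\int_{D\cap\{|w|\le R\}}d_k(w)h(w)\,dw+\frac CR.
$$
Letting first $k\to\infty$ and then $R\to\infty$, we obtain
$h\nu=\varkappa V(z)h\mu$. Since $h>0$ on $D$, it follows that
$\nu=\varkappa V(z)\mu$.

Thus $\nu_n\to\varkappa V(z)\mu$ weakly. Convergence of the total masses is
\eqref{tail}, and dividing by them gives \eqref{limit}.
\end{proof}

\end{document}
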